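\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\isome}{Isom}
\DeclareMathOperator{\env}{Env}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathfrak B}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{Supports in Fra\"iss\'e Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

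\begin{abstract}
Ferenczi, Lopez-Abad, Mbombo and Todorcevic conjectured that every separable Fra\"iss\'e Banach space is a Lebesgue space or the Gurarij space. We prove this for all complex Banach lattices. The result is deduced from a theorem valid over both fields: a separable space which has the Fra\"iss\'e property in dimension two, and whose isometries normalize a non-trivial bounded Boolean algebra of projections, is isometric to $L_p$ for some $p$ which is not an even integer. The full conjecture, which we do not settle, is thereby reduced to the existence of such an algebra.
\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{The motivation}

A Banach space is almost transitive (AT) when its isometry group has dense orbits on the unit sphere. Mazur's rotation problem asks whether the Hilbert space is the only separable space with a single orbit; see the survey \cite{CFR}. There are far too many AT spaces to hope for a list of them. The situation appears to be very different when vectors are replaced by finite dimensional subspaces. A space is \emph{Fra\"iss\'e} when almost isometric embeddings of its finite dimensional subspaces are close to restrictions of global isometries, uniformly in each dimension. Building on the work of Plotkin, Rudin and Lusky \cite{Plotkin,Rudin,Lusky}, the authors of \cite{FLMT} showed that $L_p=L_p[0,1]$ is Fra\"iss\'e when $1\le p<\infty$ and $p\neq 4,6,8,\dots$. They conjectured that these spaces and the Gurarij space $\mathbb G$ are the only separable examples.

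This conjecture is the subject of the paper \cite{FL} of Ferenczi and Lopez-Abad. They introduce envelopes as an abstract substitute for the support of a function. They also obtain restrictions on the type, the cotype and the complemented subspaces of a Fra\"iss\'e space, and prove that one with a $C^\infty$ bump function is isomorphic to a Hilbert space. Weaker forms of the Fra\"iss\'e property have since been studied in \cite{FR,CDR}, and for Orlicz sequence spaces in \cite{RF}.

Banach lattices are the first place to look for a counterexample. Many of them are AT, for instance the spaces $L_p(L_q)$ \cite{GJK}, and there is a universal lattice which is homogeneous for lattice embeddings \cite{Tursi}. We show that over the complex field no counterexample is to be found there.

\begin{theorem}\label{main-lattice}
A separable complex Banach lattice which is Fra\"iss\'e as a Banach space is isometric to $L_p$ for some $1\le p<\infty$, $p\ne 4,6,8,\dots$.
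\end{theorem}

No symmetry, smoothness or order continuity of the norm is assumed, and the isometries are not required to respect the order. The lattice structure serves only to produce a notion of support which all isometries respect. We call \emph{support algebra} on $X$ a bounded Boolean algebra of projections, different from $\{0,\id\}$, which is invariant under conjugation by the isometries of $X$. Our main result says that one such algebra is enough, and that homogeneity is then needed only for planes.

\begin{theorem}\label{main}
The following are equivalent for a separable real or complex Banach space $X$:
\begin{enumerate}[\rm(1)]
\item $X$ is $2$-Fra\"iss\'e and admits a support algebra.
\item $X$ is isometric to $L_p$ for some $1\le p<\infty$, $p\notin 2\N$.
\end{enumerate}
\end{theorem}

In Section 2 we attach two exponents $r\le s$ to a support algebra on an AT space, and show that the upper $r$-estimate and the lower $s$-estimate hold with constant one. We also define a Lipschitz functional calculus which commutes with the isometries. In Section 3 this calculus yields an abstract form of the Plotkin--Rudin theorem. Comparing the Euclidean planes of $L_r$ and $L_s$ then gives $r=s$, and averaging an arbitrary plane over the rotation group identifies the space. In Section 4 we obtain support algebras on complex lattices from Hermitian operators.

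Several of the tools are classical. That an AT space has only one invariant norm up to a scalar goes back at least to Cowie \cite{Cowie}, and the $\ell_p$-structure of AT spaces was investigated by Dilworth and Randrianantoanina \cite{DR}. The functionals used in Proposition \ref{exact} are those of the usual renormings of lattices with upper or lower estimates \cite[Section 1.f]{LT}. The method of Section 4 is Lumer's \cite{Lumer}, and Proposition \ref{centre} is a function space analogue of the analysis of Hilbert components by Kalton and Wood \cite{KW}.

These results fall short of the full conjecture, and they do not decide Mazur's problem. What is missing is stated at the end of the paper.

\subsection{Notation}

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. The letter $X$ denotes an infinite dimensional Banach space, and $\isome(X)$ is its group of surjective linear isometries. The space $\K^2$ has the Euclidean norm $|\cdot|$, the basis $e_1,e_2$ and the bilinear pairing $\xi\cdot\theta=\xi_1\theta_1+\xi_2\theta_2$. Its unit sphere is $S$, and $\sigma$ is the uniform probability on $S$.

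\begin{definition}[Fra\"iss\'e space]
The space $X$ is \emph{$k$-Fra\"iss\'e} if for every $\vep>0$ there is $\delta>0$ with the following property. Whenever $E\subseteq X$ has dimension at most $k$, and $t:E\to X$ is linear with $(1+\delta)^{-1}\|x\|\le\|tx\|\le(1+\delta)\|x\|$ on $E$, some $g\in\isome(X)$ satisfies $\|g|_E-t\|\le\vep$. It is \emph{Fra\"iss\'e} if it is $k$-Fra\"iss\'e for all $k$.
\end{definition}

A $2$-Fra\"iss\'e space is AT. Since pointwise convergence of seminorms on $\K^2$ is uniform on $S$, it also has the following property.
\begin{enumerate}
\item[(F)] If $u_n,v_n:\K^2\to X$ are linear, and $\|u_n\xi\|$ and $\|v_n\xi\|$ converge pointwise to the same norm on $\K^2$, then there are $g_n\in\isome(X)$ with $\|g_nu_n-v_n\|\to0$.
\end{enumerate}
We use two facts from \cite{FLMT}. The spaces $\mathbb G$ and $L_p$, $p\ne4,6,\dots$, are Fra\"iss\'e; and two separable Fra\"iss\'e spaces which are finitely representable in each other are isometric. In particular, a separable Fra\"iss\'e space in which $c_0$ is finitely representable is isometric to $\mathbb G$.

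\section{Supports}

\subsection{Support algebras}

A Boolean algebra of projections on $X$ is a commuting family of projections which contains $\id$ and is closed under products and under $P\mapsto\id-P$.

\begin{definition}[Support algebra]
A \emph{support algebra} on $X$ is a Boolean algebra of projections $\B\neq\{0,\id\}$ such that $\sup_{P\in\B}\|P\|<\infty$, and $gPg^{-1}\in\B$ for all $P\in\B$ and $g\in\isome(X)$.
\end{definition}

\begin{example}\label{examples}
(1) If $X$ is an order continuous lattice whose surjective isometries preserve disjointness, then its band projections form a support algebra. By the Banach--Lamperti theorem this applies to $L_p$, $p\ne2$.

(2) A projection $P$ is an \emph{$L^p$-projection} if $X=PX\oplus_p(\id-P)X$. For $1\le p\le\infty$, $p\neq2$, the $L^p$-projections of any space form a Boolean algebra \cite[Chapter 1]{Behrends}. It is a support algebra unless it is $\{0,\id\}$. Thus $L_p(Y)$ has a support algebra for every $Y\neq\{0\}$ and finite $p\ne 2$. As $L_p(Y)$ is AT whenever $Y$ is \cite{GJK}, one cannot replace ``$2$-Fra\"iss\'e'' by ``AT'' in Theorem \ref{main}.
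\end{example}

\emph{In the rest of this section $X$ is AT and $\B$ is a support algebra on $X$.} A \emph{partition} is a finite family in $\B$ with sum $\id$ and pairwise products $0$. A \emph{multiplier} is an operator $a=\sum_ia_iP_i$, where $(P_i)$ is a partition and $a_i\in\K$. We put $\|a\|_\infty=\max\{|a_i|:P_i\neq0\}$, and regard multipliers as simple functions on the Stone space of $\B$. Vectors $x_1,\dots,x_n$ are \emph{disjoint} if $x_i=P_ix_i$ for some partition $(P_i)$. Isometries send disjoint vectors to disjoint vectors.

\begin{lemma}\label{semicont}
Let $\nu:X\to[0,\infty)$ be positively homogeneous and $\isome(X)$-invariant. If $\nu$ is upper or lower semicontinuous, then it is a multiple of the norm.
\end{lemma}

\begin{proof}
Given unit vectors $x,y$, choose isometries with $g_ny\to x$. If $\nu$ is upper semicontinuous then $\nu(x)\ge\limsup_n\nu(g_ny)=\nu(y)$, and equality follows by symmetry. The other case is the same with the inequality reversed.
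\end{proof}

\begin{lemma}\label{contractive}
\begin{enumerate}[\rm(1)]
\item Every multiplier satisfies $\|a\|\le\|a\|_\infty$. In particular, for disjoint $x_i$, the norm of $\sum_ia_ix_i$ depends only on the numbers $|a_i|$.
\item The algebra $\B$ has no atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): A multiplier with values in $[0,1]$ is a convex combination of elements of $\B$. Hence $\nu(x)=\sup\{\|ax\|:\|a\|_\infty\le1\}$ is an equivalent norm. It is invariant, so it is a multiple of $\|\cdot\|$. Finally $\nu(ax)\le\nu(x)$ whenever $\|a\|_\infty\le1$.

(2): Fix $P\in\B\setminus\{0,\id\}$ and a unit vector $y$ with $Py\ne0$ and $Py\neq y$. Let $Q\in\B$ be non-zero and let $x\in QX$ have norm one. If $gx$ is close enough to $y$, then $R=g^{-1}Pg$ satisfies $Rx\ne0$ and $Rx\ne x$. So $RQ$ is neither $0$ nor $Q$.
\end{proof}

\subsection{Exact estimates}

We say that $\ell_t$ is \emph{disjointly representable} if, for all $n$ and $\vep>0$, there are $n$ disjoint vectors which are $(1+\vep)$-equivalent to the unit vector basis of $\ell_t^n$. An upper $t$-estimate is an inequality $\|\sum x_i\|\le C(\sum\|x_i\|^t)^{1/t}$ for all finite disjoint families. A lower $t$-estimate is an inequality $(\sum\|x_i\|^t)^{1/t}\le C\|\sum x_i\|$ for such families. We need the lattice form of Krivine's theorem.

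\begin{theorem}[Krivine \cite{Krivine}; see \cite{Schep}]\label{krivine}
Let $Z$ be an infinite dimensional real Banach lattice. Let $r$ be the supremum of the $t$ for which $Z$ has an upper $t$-estimate, and let $s$ be the infimum of the $t$ for which it has a lower $t$-estimate. Then $1\le r\le s\le\infty$, and $\ell_r$ and $\ell_s$ are disjointly representable in $Z$.
\end{theorem}

In a general lattice the two indices need not be attained. Here they are, and with constant one.

\begin{proposition}\label{exact}
There are $1\le r\le s\le\infty$ such that $\ell_r$ and $\ell_s$ are disjointly representable in $X$, and all disjoint $x_1,\dots,x_n$ satisfy
\begin{equation}\label{estimates}
\Big(\sum_i\|x_i\|^s\Big)^{1/s}\le\Big\|\sum_ix_i\Big\|\le\Big(\sum_i\|x_i\|^r\Big)^{1/r},
\end{equation}
with the usual convention for infinite exponents.
\end{proposition}

\begin{proof}
Fix a unit vector $e$. By Lemma \ref{contractive}, $a\mapsto\|ae\|$ is a lattice seminorm on the real multipliers. Let $Z$ be the Banach lattice obtained by dividing by its kernel and completing.

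Up to arbitrarily small perturbations, $X$ and $Z$ have the same finite disjoint families. Indeed, let $x_i=P_ix$ with $\|x\|=1$, and choose $g$ with $\|gx-e\|<\vep$. Then $\|gx_i-(gP_ig^{-1})e\|<\vep$ for all $i$. Conversely, let $z_1,\dots,z_n\in Z$ be positive and disjoint, and approximate them by multipliers $a_i\ge0$. The multipliers $b_i=(a_i-\sum_{j\ne i}a_j)^+$ still approximate the $z_i$, and the vectors $b_ie$ are disjoint in $X$.

In particular $Z$ is infinite dimensional, by Lemma \ref{contractive}(2). Let $r$ and $s$ be given by Theorem \ref{krivine}. Then $\ell_r$ and $\ell_s$ are disjointly representable in $X$, over $\K$ by Lemma \ref{contractive}(1). Moreover $X$ has an upper $t$-estimate for $1\le t<r$, and a lower $t$-estimate for $s<t<\infty$.

For $s<t<\infty$ put
$$\nu(x)=\sup_\pi\Big(\sum_{Q\in\pi}\|Qx\|^t\Big)^{1/t},$$
where $\pi$ runs over all partitions. This function is invariant, lower semicontinuous and equivalent to the norm. By Lemma \ref{semicont} it is a non-zero multiple of the norm. Given $P\in\B$ and partitions $\pi,\pi'$, the projections $QP$ ($Q\in\pi$) and $Q'(\id-P)$ ($Q'\in\pi'$) together form a partition. Therefore $\nu(x)^t\ge\nu(Px)^t+\nu(x-Px)^t$, and the norm satisfies the same inequality.

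For $1\le t<r$ replace the supremum by an infimum. The resulting function is invariant, upper semicontinuous and equivalent to the norm, and the same partitions give $\nu(x)^t\le\nu(Px)^t+\nu(x-Px)^t$. Again the norm inherits the inequality.

We obtain \eqref{estimates} by induction on $n$, letting $t$ tend to $s$ and to $r$. The left inequality is trivial when $s=\infty$, and the right one when $r=1$.
\end{proof}

\subsection{Diagonal operators and envelopes}

A function $f:\K^2\to\K$ is \emph{admissible} if it is Lipschitz and $f(\lambda\theta)=\lambda f(\theta)$ for all $\lambda\in\K$. Linear forms are admissible. So is $\theta\mapsto(\xi\cdot\theta)\psi(\theta/|\theta|)$, whenever $\psi$ is a Lipschitz function on $S$ which is invariant under unimodular scalars. Consequently:
\begin{enumerate}
\item[(B)] If $\theta\in S$ and $W$ is a neighbourhood of $\K\theta\cap S$ in $S$, then there is an admissible $f$ with $f(\theta)\ne0$ and $f=0$ on $S\setminus W$.
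\end{enumerate}

\begin{definition}[Diagonal operator]
An operator $u:\K^2\to X$ is \emph{diagonal} if $u\xi=\sum_i(\xi\cdot\theta_i)x_i$ for finitely many disjoint vectors $x_i$ and some $\theta_i\in\K^2$. For admissible $f$ we then set
$$f(u)=\sum_if(\theta_i)x_i.$$
\end{definition}

A diagonal operator remains diagonal after composition on the left with an isometry or a multiplier, and on the right with a linear map of $\K^2$. The next lemma, applied with $v=u$, shows in particular that $f(u)$ does not depend on the representation of $u$. Hence $f(gu)=gf(u)$ for all $g\in\isome(X)$.

\begin{lemma}\label{calculus}
If $f$ is admissible with Lipschitz constant $L$, and $u,v$ are diagonal, then
$$\|f(u)-f(v)\|\le4L\|u-v\|.$$
\end{lemma}

\begin{proof}
We first observe that for any $\theta,\theta'\in\K^2$ there is $\alpha\in\K^2$ with
$$|\alpha|\le2L,\qquad\alpha\cdot\theta=f(\theta),\qquad\alpha\cdot\theta'=f(\theta').$$
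Write $\theta'=\lambda\theta+\eta$ with $\eta$ orthogonal to $\theta$. Then $|f(\theta)|\le L|\theta|$, and $|f(\theta')-\lambda f(\theta)|=|f(\theta')-f(\lambda\theta)|\le L|\eta|$. It suffices to take the linear form which has the values $f(\theta)$ at $\theta$ and $f(\theta')-\lambda f(\theta)$ at $\eta$, and vanishes on the orthogonal complement of these two vectors.

Now let $u\xi=\sum_i(\xi\cdot\theta_i)x_i$ and $v\xi=\sum_k(\xi\cdot\theta_k')y_k$, where $x_i=P_ix_i$ and $y_k=Q_ky_k$ for partitions $(P_i)$ and $(Q_k)$. Let $\alpha_{ik}=(\alpha_{ik}^1,\alpha_{ik}^2)$ correspond as above to $\theta_i$ and $\theta_k'$. Then
$$P_iQ_k\big(f(u)-f(v)\big)=f(\theta_i)Q_kx_i-f(\theta'_k)P_iy_k=P_iQ_k(u-v)\alpha_{ik}.$$
Summing over $i$ and $k$ gives $f(u)-f(v)=a_1(u-v)e_1+a_2(u-v)e_2$, where $a_j=\sum_{i,k}\alpha_{ik}^jP_iQ_k$. Since $\|a_j\|_\infty\le2L$, Lemma \ref{contractive} concludes the proof.
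\end{proof}

\begin{remark}
In \cite{FL} the envelope $\env(Y)$ of a subspace $Y$ consists of those $x$ such that $g_ix\to x$ for every net of isometries $(g_i)$ tending pointwise to the identity on $Y$. Lemma \ref{calculus} shows that $f(u)\in\env(u(\K^2))$ for every diagonal $u$ and admissible $f$. This is an abstract counterpart of the fact, proved in \cite{FL}, that the envelope of a unital subspace of $L_p$, $p\ne2$, contains the sublattice it generates.
\end{remark}

\section{Supports in Fra\"iss\'e spaces}

Until the proof of Theorem \ref{main}, $X$ is a $2$-Fra\"iss\'e space with a support algebra $\B$, and $r\le s$ are the exponents of Proposition \ref{exact}.

\subsection{Equimeasurability}

Suppose that $t<\infty$, that $\ell_t$ is disjointly representable in $X$, and that $\mu$ is a finite positive measure on $S$. Then there are diagonal operators $u_n$ such that
\begin{equation}\label{model}
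\lim_n\|f(u_n)\|=\|f\|_{L_t(\mu)}\quad\text{for every admissible }f.
\end{equation}
To see this, take finitely supported positive measures $\mu_n$ converging weakly to $\mu$. If $\mu_n=\sum_im_i\delta_{\theta_i}$, put $u_n\xi=\sum_i(\xi\cdot\theta_i)m_i^{1/t}x_i$, where the $x_i$ are disjoint and $(1+1/n)$-equivalent to unit vectors of $\ell_t$. For linear $f$, formula \eqref{model} says that $\|u_n\xi\|$ tends to
$$N_{t,\mu}(\xi)=\Big(\int_S|\xi\cdot\theta|^t\,d\mu(\theta)\Big)^{1/t}.$$

The following resembles the Plotkin--Rudin theorem, except that the two exponents are allowed to differ.

\begin{lemma}\label{equi}
Let $t,t'\in\{r,s\}$ be finite, and let $\mu,\mu'$ be finite positive measures on $S$. If $N_{t,\mu}$ is a norm and $N_{t,\mu}=N_{t',\mu'}$, then $\|f\|_{L_t(\mu)}=\|f\|_{L_{t'}(\mu')}$ for every admissible $f$.
\end{lemma}

\begin{proof}
Let $(u_n)$ and $(v_n)$ satisfy \eqref{model} for $(t,\mu)$ and $(t',\mu')$ respectively. By (F) there are isometries with $\|g_nu_n-v_n\|\to0$. Lemma \ref{calculus} gives $\|g_nf(u_n)-f(v_n)\|\to0$.
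\end{proof}

\begin{proposition}\label{oneexponent}
The exponents $r$ and $s$ have a common value $p$, which is finite and is not an even integer. Every element of $\B$ is an $L^p$-projection.
\end{proposition}

\begin{proof}
Suppose first that $s=\infty$. Take disjoint vectors $x_n,y_n,z_n$ which are $(1+1/n)$-equivalent to the basis of $\ell_\infty^3$, and consider the diagonal operators
$$u_n\xi=\xi_1x_n+\xi_2y_n,\qquad v_n\xi=\xi_1x_n+\xi_2y_n+\tfrac12(\xi_1+\xi_2)z_n.$$
Both $\|u_n\xi\|$ and $\|v_n\xi\|$ tend to $\max(|\xi_1|,|\xi_2|)$. By (B) there is an admissible $f$ with $f(e_1)=f(e_2)=0$ and $f(\frac12,\frac12)=1$. Then $f(u_n)=0$ while $f(v_n)=z_n$. This contradicts (F) and Lemma \ref{calculus}. So $s<\infty$.

By rotation invariance $N_{r,\sigma}$ and $N_{s,\sigma}$ are multiples of the Euclidean norm. Applying Lemma \ref{equi} to suitable multiples of $\sigma$, we find $c>0$ such that $\|f\|_{L_r(\sigma)}=c\|f\|_{L_s(\sigma)}$ for all admissible $f$. For $f$ and $W$ as in (B), H\"older's inequality gives $c\le\sigma(W)^{1/r-1/s}$. Since $\sigma(W)$ can be arbitrarily small, $r=s$. Call this number $p$. The last assertion of the proposition is now \eqref{estimates}.

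Finally suppose that $p$ is an even integer. The functions $\xi\mapsto|\xi\cdot\theta|^p$ are then real polynomials of degree $p$, so they span a finite dimensional space. Hence there are pairwise non-proportional $\theta_1,\dots,\theta_m\in S$, $m\ge2$, and $c_i\in(-1,1)$ with $c_1\ne0$, such that $\sum_ic_i|\xi\cdot\theta_i|^p=0$ for all $\xi$. Lemma \ref{equi} applies to $\mu=\sum_i\delta_{\theta_i}$ and $\mu'=\sum_i(1+c_i)\delta_{\theta_i}$. Its conclusion fails for an admissible $f$ which vanishes at $\theta_2,\dots,\theta_m$ but not at $\theta_1$.
\end{proof}

\subsection{Averaging over rotations}

At this point $X$ might still resemble a Bochner space $L_p(Y)$. To exclude this we build a Euclidean plane from rotated copies of an arbitrary plane, placed on disjoint supports. The next lemma provides the copies.

\begin{lemma}\label{move}
Let $T:\K^2\to X$ be linear, let $P\in\B$ be non-zero, and let $\vep>0$. Then some $g\in\isome(X)$ satisfies $\|gT-PgT\|<\vep$.
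\end{lemma}

\begin{proof}
By Proposition \ref{oneexponent}, $m_j(Q)=\|QTe_j\|^p$ is a finitely additive measure on $\B$ for $j=1,2$. Let
$$\Lambda=\sup_\pi\sum_{Q\in\pi}\max\big(m_1(Q),m_2(Q)\big)<\infty.$$
Given $\delta>0$, choose a partition $\pi$ which attains $\Lambda$ up to $\delta$. For $Q\in\pi$ let $j(Q)$ be an index attaining the maximum, and put $x=\sum_{Q\in\pi}QTe_{j(Q)}$. Then $\|x\|^p\ge\Lambda-\delta$. For $R\in\B$ and $j=1,2$, refining $\pi$ by $R$ gives
$$\Lambda\ge\sum_{Q\in\pi}\big(m_j(QR)+m_{j(Q)}(Q-QR)\big)=m_j(R)+\|x\|^p-\|Rx\|^p.$$
Thus $m_j(R)\le\|Rx\|^p+\delta$ for every $R\in\B$.

Since $X$ is AT, there is $g$ such that $gx$ lies within $\delta^{1/p}$ of $PX$. The projection $R=g^{-1}(\id-P)g$ belongs to $\B$ and satisfies $\|Rx\|^p\le\delta$. Therefore $\|(\id-P)gTe_j\|^p=m_j(R)\le2\delta$ for $j=1,2$.
\end{proof}

\begin{proposition}\label{dense}
Every linear map $T:\K^2\to X$ is a limit of diagonal operators.
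\end{proposition}

\begin{proof}
We may assume that $T\neq0$. Let $dU$ be the Haar probability on the orthogonal or unitary group of $\K^2$. After rescaling $T$ we have $\int\|TU\xi\|^p\,dU=|\xi|^p$ for all $\xi$. Fix a sequence $(U_i)$ which is equidistributed in this group.

For each $n$, Lemma \ref{contractive}(2) provides a partition into non-zero projections $P_1,\dots,P_n$. Lemma \ref{move} provides isometries $g_1,\dots,g_n$ with $\|g_iT-P_ig_iT\|<1/n$. (Both families depend on $n$.) Put
$$u_n=n^{-1/p}\sum_{i=1}^nP_ig_iTU_i.$$
Then $\|u_n\xi\|^p=\frac1n\sum_i\|P_ig_iTU_i\xi\|^p$, which tends to $|\xi|^p$.

By \eqref{model}, applied to a multiple of $\sigma$, there are also diagonal operators $v_n$ with $\|v_n\xi\|\to|\xi|$. By (F), after composing the $v_n$ with isometries, we may assume that $\vep_n=\|u_n-v_n\|\to0$. The $P_i$ are $L^p$-projections, so
$$\sum_{i=1}^n\sum_{j=1}^2\|P_i(u_n-v_n)e_j\|^p\le2\vep_n^p.$$
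Hence there is $i=i(n)$ such that
$$\sum_{j=1}^2\big\|P_ig_iTU_ie_j-n^{1/p}P_iv_ne_j\big\|^p\le2\vep_n^p.$$
For this $i$ the operator $n^{1/p}g_i^{-1}P_iv_nU_i^{-1}$ is diagonal, and its distance to $T$ is at most $4\vep_n+1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
That (2) implies (1) follows from \cite{FLMT} and Example \ref{examples}(1). Assume (1), and let $p$ be given by Proposition \ref{oneexponent}.

We claim that for all $y_1,\dots,y_n\in X$ and $\vep>0$ there are $z\in X$ and multipliers $a_j$ with $\|y_j-a_jz\|<\vep$ for all $j$. This is trivial for $n=1$. Suppose that $z,a_1,\dots,a_n$ work for $y_1,\dots,y_n$, and let $y_{n+1}\in X$. By Proposition \ref{dense} the pair $(z,y_{n+1})$ is a limit of pairs $(bz',cz')$, where $z'\in X$ and $b,c$ are multipliers. For a close enough pair, $z'$ and $a_1b,\dots,a_nb,c$ work for $y_1,\dots,y_{n+1}$. This proves the claim.

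The vectors $a_1z,\dots,a_nz$ lie in the span of finitely many disjoint vectors, and this span is isometric to some $\ell_p^m$. By the usual perturbation argument, $X$ is an $\mathcal L_{p,\lambda}$-space for every $\lambda>1$. Over either field such a space is isometric to some $L_p(\mu)$; see \cite[\S17]{Lacey}. As $p\ne2$, isometries of $L_p(\mu)$ preserve disjointness. So the unit vectors supported on an atom of $\mu$ form a closed invariant proper subset of the sphere, and this subset is empty because $X$ is AT. Since $X$ is separable, it is isometric to $L_p$.
\end{proof}

Example \ref{examples} gives two immediate applications.

\begin{corollary}\label{applications}
Let $X$ be a separable $2$-Fra\"iss\'e space, real or complex. Then $X$ is isometric to $L_p$ for some finite $p\notin2\N$ in each of the following cases:
\begin{enumerate}[\rm(1)]
\item $X$ is an order continuous lattice whose surjective isometries preserve disjointness.
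\item $X=Y\oplus_qZ$, where $Y$ and $Z$ are non-zero and $1\le q\le\infty$, $q\ne2$.\qed
\end{enumerate}
\end{corollary}

By the Maurey--Pisier theorem, $c_0$ is finitely representable in any space without finite cotype. So $\mathbb G$ is the only such separable Fra\"iss\'e space, and we obtain the following reformulation.

\begin{corollary}\label{reformulation}
The conjecture of \cite{FLMT} on Fra\"iss\'e spaces holds if and only if every separable Fra\"iss\'e space of finite cotype, other than the Hilbert space, admits a support algebra.\qed
\end{corollary}

\section{Supports in complex Banach lattices}

In this section the scalars are complex. An operator $H$ on $X$ is \emph{Hermitian} if $\varphi(Hx)$ is real whenever $\varphi(x)=\|\varphi\|\|x\|$. Equivalently, $e^{itH}$ is an isometry for every real $t$; see \cite{BD}. The Hermitian operators form a real vector space which is invariant under conjugation by isometries. Band projections of a complex lattice are Hermitian.

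\subsection{The order continuous case}

The next result does not require any transitivity.

\begin{proposition}\label{centre}
Let $X$ be a separable order continuous complex Banach lattice which is not a Hilbert space. Then the family $\Z$ of band projections which commute with all Hermitian operators is a support algebra on $X$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.b.14]{LT} we may regard $X$ as an ideal of measurable functions on a probability space, with $L_\infty\subseteq X\subseteq L_1$. The simple functions are dense in $X$, and every functional has the form $x\mapsto\int\varphi x$. The band projections are the maps $P_Ax=1_Ax$.

Clearly $\Z$ is a bounded Boolean algebra. If $P\in\Z$ and $g\in\isome(X)$, then $Q=gPg^{-1}$ commutes with all Hermitian operators, and in particular with each $P_A$. So $Q1_A=1_AQ1$, and $Q$ is multiplication by $Q1$. Being idempotent, it is a band projection, and thus $Q\in\Z$.

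It remains to show that if $\Z=\{0,\id\}$ then $X$ is a Hilbert space. We start with a criterion:
\begin{equation}\label{triangular}
\text{if }P_{A^c}HP_A=0\text{ for every Hermitian }H,\text{ then }P_A\in\Z.
\end{equation}
Indeed, let $V=\id-2P_A$. The operator $K=\frac12(H-VHV)=P_AHP_{A^c}$ is Hermitian and $K^2=0$. So $e^{itK}=\id+itK$ is bounded in $t$, which forces $K=0$.

Let $x\in X$ have full support, and let $\varphi$ be a norm one functional with $\varphi(x)=\|x\|$. Then $\varphi x\ge0$ almost everywhere, so $\varphi=w\bar x$ for a non-zero function $w\ge0$. We call $w$ a \emph{weight} of $x$. We claim that for every Hermitian $H$,
\begin{equation}\label{selfadjoint}
\int w\,\bar b\,Ha=\int w\,a\,\overline{Hb}\qquad\text{whenever }a,b\in xL_\infty\text{ have disjoint supports.}
\end{equation}
Let $(A_j)$ be a finite measurable partition, and put $c_{jk}=\int_{A_k}\varphi\,H(1_{A_j}x)$. For unimodular $\lambda_j$ the functional $\sum_k\bar\lambda_k1_{A_k}\varphi$ norms the vector $\sum_j\lambda_j1_{A_j}x$. So $\sum_{j,k}\lambda_j\bar\lambda_kc_{jk}$ is always real. Comparing Fourier coefficients gives $c_{jk}=\overline{c_{kj}}$ for $j\ne k$. This is \eqref{selfadjoint} when $a/x$ and $b/x$ are simple, and the general case follows by uniform approximation.

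\emph{Weights are strictly positive.} Let $A=\{w=0\}$. If $a\in xL_\infty$ is supported in $A$, then the right side of \eqref{selfadjoint} vanishes for all $b\in xL_\infty$ supported in $A^c$. Hence $1_{A^c}Ha=0$. By order continuity such $a$ are dense in $P_AX$, so $P_A\in\Z$ by \eqref{triangular}. As $w\neq0$, the set $A$ is null.

\emph{Any two weights are proportional.} Let $w$ and $v$ be weights of $x$ and $y$, and put $h=v/w$ and $e=\min(|x|,|y|)$. Fix $0<t<t'$, and let $A=\{h\le t\}$ and $B=\{h\ge t'\}$. Take $a,b\in eL_\infty$ supported in $A$ and $B$ respectively. Then $ha\in eL_\infty$. Applying \eqref{selfadjoint} first to $w$ and then to $v$, we get
$$\int w\,\bar b\,H(ha)=\int v\,a\,\overline{Hb}=\int w\,\bar b\,h\,Ha.$$
Since $b$ is arbitrary, $1_BH(ha)=h1_BHa$. Iterating gives $1_BH(h^na)=h^n1_BHa$, and so
$$(t')^n\|1_BHa\|\le t^n\|H\|\|a\|\qquad\text{for all }n.$$
Therefore $1_BHa=0$. Letting $t'$ decrease to $t$ and using density, we obtain $P_{A^c}HP_A=0$. By \eqref{triangular} each set $\{h\le t\}$ is null or conull, so $h$ is constant.

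Fix a weight $w$ of the function $1$, and let $q(x)=\int w|x|^2$. If $x$ has full support, each of its norming functionals is $cw\bar x$ for some $c>0$, and $\|x\|=cq(x)$. So $q(x)<\infty$, and the norming functional is
\begin{equation}\label{duality}
\varphi=\frac{\|x\|}{q(x)}\,w\bar x.
\end{equation}
Now let $x\in X$ be any non-constant function, and put $x_\tau=1+\tau(x-1)$ for $0\le\tau\le1$. The zero sets of the $x_\tau$ are pairwise disjoint, so all but countably many $x_\tau$ have full support. In particular $q(x)<\infty$. The function
$$\tau\longmapsto\log\|x_\tau\|-\tfrac12\log q(x_\tau)$$
is Lipschitz on $[0,1]$, and by \eqref{duality} its derivative vanishes almost everywhere. Thus $\|x\|^2=\|1\|^2q(x)/q(1)$ for all $x\in X$, and $X$ is a Hilbert space.
\end{proof}

\begin{corollary}\label{ordercont}
A separable order continuous complex Banach lattice which is $2$-Fra\"iss\'e is isometric to $L_p$ for some $1\le p<\infty$, $p\ne4,6,8,\dots$.
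\end{corollary}

\begin{proof}
If it is not a Hilbert space, apply Proposition \ref{centre} and Theorem \ref{main}.
\end{proof}

\subsection{The general case}

It remains to exclude the Gurarij space. The following is probably known, and we include a short proof.

\begin{lemma}\label{gurarij}
The complex Gurarij space is not isometric to a complex Banach lattice.
\end{lemma}

\begin{proof}
Suppose that $X$ is such a lattice. The dual of $\mathbb G$ is an $L_1$-space, so $X^{**}$ is isometric to a space $C(K)$. By the Banach--Stone theorem the Hermitian operators on $C(K)$ are multiplications by real functions. Passing to adjoints, we see that every band projection of $X^*$ is an $L^1$-projection.

Let $x,y\in X$ be disjoint in the lattice sense. Then $|x|$ and $|y|$ are disjoint order continuous functionals on $X^*$, so by Nakano's theorem they have disjoint carriers \cite[Section 1.4]{MN}. In other words, there is a band projection of $X^*$ whose range annihilates $x$ and whose kernel annihilates $y$. An extreme point of the unit ball lies in the range or in the kernel of any $L^1$-projection. Hence
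\begin{equation}\label{extreme}
\varphi(x)\varphi(y)=0\quad\text{for every extreme point }\varphi\text{ of }B_{X^*}.
\end{equation}

Take three disjoint unit vectors $x,y,z$. By \eqref{extreme} they are isometrically equivalent to the basis of $\ell_\infty^3$. So both $(x,y)$ and $(x+\frac12z,\,y+\frac12z)$ are isometrically equivalent to the basis of $\ell_\infty^2$. Since $\mathbb G$ is Fra\"iss\'e, some isometry $g$ satisfies $\|gx-x-\frac12z\|<\frac12$ and $\|gy-y-\frac12z\|<\frac12$. Let $\varphi$ be an extreme point of $B_{X^*}$ with $\varphi(z)=1$. Then $\varphi(x)=\varphi(y)=0$. So the extreme point $g^*\varphi$ vanishes neither at $x$ nor at $y$, contrary to \eqref{extreme}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-lattice}]
A Banach lattice which is not order continuous contains a disjoint sequence equivalent to the basis of $c_0$ \cite[Section 2.4]{MN}. By James's distortion theorem, $c_0$ is then finitely representable in it. A separable Fra\"iss\'e lattice of this kind would be isometric to $\mathbb G$, which Lemma \ref{gurarij} forbids. So the lattice is order continuous, and Corollary \ref{ordercont} applies.
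\end{proof}

We end with three questions. The first is whether Theorem \ref{main-lattice} holds for all real lattices. In the order continuous case only a real version of Proposition \ref{centre} is missing, and Corollary \ref{applications}(1) covers those whose isometries preserve disjointness. The second is whether Theorem \ref{main} holds for approximately ultrahomogeneous spaces, where only exact isometric embeddings are assumed to be approximable. Our proof compares almost isometric Euclidean planes, so it does not apply to them. The third is whether the Fra\"iss\'e property by itself produces a support algebra on a non-Hilbert space of finite cotype. By Corollary \ref{reformulation}, this is exactly what remains of the conjecture.

\end{document}
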